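\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\I}{{\rm i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Bulk covariance of the Gaussian $q$-Whittaker field]{Bulk covariance of the Gaussian $q$-Whittaker field by dominated convergence}
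\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin, Corwin and Ferrari computed the bulk covariance of a Gaussian limit of the $q$-Whittaker growth model by multidimensional steepest descent, and deduced Edwards-Wilkinson behavior along characteristics. We give short, self-contained proofs of both results. The bulk limit follows from the Poisson limit theorem and one Chernoff bound. The Edwards-Wilkinson limit follows from the central limit theorem and one bound on characteristic functions. The proofs also correct a factor of $4$ in the original formulas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of what is rigorously known about the fluctuations of growing two-dimensional interfaces comes from models with exact formulas. Finding such a formula is often the smaller part of the work, and extracting its asymptotics the larger. This article treats a model for which, once the formula is put in the right form, the asymptotics need only the classical limit theorems for coin tossing.

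\subsection{Anisotropic growth in two dimensions}
In 1991 Wolf~\cite{Wol91} predicted that interfaces in the anisotropic Kardar-Parisi-Zhang class fluctuate on the scale $\sqrt{\ln t}$, as do solutions of the Edwards-Wilkinson (EW) equation
\begin{equation}\label{eqEW}
\partial_t h=\tfrac12\Delta h+\xi,
\end{equation}
where $\xi$ is space-time white noise on $\R\times\R^2$. Borodin and Ferrari~\cite{BF14} established this scale, together with Gaussian free field statistics at a fixed time, for a dynamics on interlacing arrays. The $q$-Whittaker particle system of Borodin and Corwin~\cite{BC14} deforms that dynamics. Its $q\to1$ limit was related to \eqref{eqEW} in space and time by Borodin, Corwin and Toninelli~\cite{BCT17} on the torus, and by Borodin, Corwin and Ferrari~\cite{BCF18} on triangular arrays. We are concerned with the second of these works.

\subsection{The Gaussian $q$-Whittaker field}
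Letting $q\to1$ and then rescaling time diffusively, the authors of~\cite{BCF18} arrive at a centered Gaussian field $\zeta^{(n)}_k(T)$, $1\le k\le n$. They describe it in two ways. It solves the SDEs
\begin{equation}\label{eqSDE}
d\zeta^{(n)}_k=\frac{(k-1)\big(\zeta^{(n-1)}_{k-1}-\zeta^{(n)}_k\big)+(n-k)\big(\zeta^{(n-1)}_{k}-\zeta^{(n)}_k\big)}{T}\,dT+dB^{(n)}_k,
\end{equation}
driven by independent standard Brownian motions, and its fixed time covariance is a ratio of contour integrals, recalled in \eqref{eqContour}. We take \eqref{eqSDE} as the definition and prove \eqref{eqContour} from it, so our results apply under either description.

The main theorem of~\cite{BCF18}, Theorem~5.9 there, gives the covariance of two macroscopically separated points. With
\begin{equation}\label{eqOmega}
\Omega(d,a)=d\big(1-2a+2\I\sqrt{a(1-a)}\big),
\end{equation}
it expresses the limit of
$$
N\Cov\Big(\zeta^{(dN)}_{(1-a)dN}(1),\,\zeta^{(cN)}_{(1-b)cN}(1)\Big)
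$$
as a double contour integral with endpoints at $\Omega(d,a)$, $\Omega(c,b)$ and their conjugates. The original proof, which is the only one we know of, is a steepest descent analysis of a six-fold integral with degenerate critical points and intersecting contours. Further error estimates then yield the two-time covariance \cite[Proposition~5.28]{BCF18} and the EW limit at distance $\sqrt N$ from a characteristic \cite[Corollary~5.31]{BCF18}. Our Theorem~\ref{thmBulk} covers the first two of these results, and Theorem~\ref{thmEW} covers the third.

The closest later work is that of Chen~\cite{Che19}. Building on the propagator found in \cite[Lemma~5.7]{BCF18}, Chen wrote the covariance as the time integral of the probability that two pairs of binomial variables coincide. This representation, Lemma~\ref{lemBin} below, is our starting point too. Chen's main results concern the scale $\sqrt N$. There the time integral diverges logarithmically, and it is handled by joining a quantitative Poisson approximation, based on the Stein-Chen method, to a local central limit theorem across an intermediate range of times. Chen also proves convergence of processes, which we do not address.

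Our observation is that each of the two limits needs just one of these approximations, and needs it without any rate. For macroscopically separated points, a Chernoff bound confines the integral to times of order $1/N$, where the binomials are Poisson. Near a characteristic, taking a spatial increment before passing to the limit removes the divergence, and the Gaussian approximation suffices. In both cases dominated convergence finishes the proof.

Two corrections to~\cite{BCF18} come out of the argument. The limits printed there are $4$ times too large (Remark~\ref{remFour}). Also, the EW time elapsed between model times $S$ and $T$ is $1/S-1/T$, in agreement with the time inversion found in~\cite{Che19} (Remark~\ref{remTime}). Our numbering and these comments refer to the arXiv text of~\cite{BCF18}. No result of~\cite{BCF18} or~\cite{Che19} is assumed in the proofs.

\section{Notation and background}

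\subsection{Death chains}
We label sites by $\alpha=(\alpha_1,\alpha_2)=(k-1,n-k)\in\Z_{\ge0}^2$, and write $\zeta_\alpha=\zeta^{(n)}_k$ and $|\alpha|=\alpha_1+\alpha_2=n-1$. Non-integer labels are rounded. Equation \eqref{eqSDE} becomes $d\zeta=T^{-1}\LL\zeta\,dT+dB$, where
$$
(\LL g)(\alpha)=\alpha_1\big(g(\alpha_1-1,\alpha_2)-g(\alpha)\big)+\alpha_2\big(g(\alpha_1,\alpha_2-1)-g(\alpha)\big).
$$
This is the generator of two populations whose members die independently at rate one. A member survives for time $-\ln p$ with probability $p$, so for $p\in(0,1]$
$$
\Pi_p:=e^{-(\ln p)\LL}\qquad\text{has entries}\qquad
\Pi_p(\alpha,\gamma)=\prod_{i=1}^2\binom{\alpha_i}{\gamma_i}p^{\gamma_i}(1-p)^{\alpha_i-\gamma_i}.
$$
These matrices act within each finite set $\{|\alpha|\le n\}$. Variation of constants gives $\zeta(T)=\Pi_{T_0/T}\zeta(T_0)+\int_{T_0}^T\Pi_{u/T}\,dB(u)$. As $\Pi_p$ is stochastic, the unique solution that tends to zero in probability as $T\to0$ is
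\begin{equation}\label{eqSol}
\zeta(T)=\int_0^T\Pi_{u/T}\,dB(u).
\end{equation}
This is the field we study.

\subsection{Covariance formulas}
Different occurrences of $\Bin(m,p)$ denote independent binomial variables.

\begin{lemma}[cf.~\cite{Che19}]\label{lemBin}
For $T\ge S>0$,
\begin{equation}\label{eqBin}
\Cov\big(\zeta_\alpha(T),\zeta_\beta(S)\big)=\int_0^S\prod_{i=1}^2\PP\big(\Bin(\alpha_i,u/T)=\Bin(\beta_i,u/S)\big)\,du.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eqSol} and the It\^o isometry, the covariance is $\int_0^S\sum_\gamma\Pi_{u/T}(\alpha,\gamma)\Pi_{u/S}(\beta,\gamma)\,du$.
\end{proof}

For $1\le r\le n$, let $\mathfrak m_{n,r}$ be the complex measure of total mass one, on a product of $r$ copies of a circle around $0$, that is proportional to
$$
\prod_{1\le i<j\le r}(z_j-z_i)^2\prod_{i=1}^r\frac{e^{Tz_i}}{z_i^n}\,dz_i.
$$

\begin{proposition}\label{propContour}
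For $n\ge n'$, with the $z$-circle enclosing the $w$-circle,
\begin{equation}\label{eqContour}
\Cov\bigg(\sum_{k=n-r+1}^{n}\zeta^{(n)}_k(T),\sum_{k=n'-r'+1}^{n'}\zeta^{(n')}_k(T)\bigg)
=\iint\sum_{i=1}^r\sum_{j=1}^{r'}\frac{1}{z_i-w_j}\;d\mathfrak m_{n,r}(z)\,d\mathfrak m_{n',r'}(w).
\end{equation}
\end{proposition}

The right side is the covariance by which $\zeta$ is introduced in \cite[Proposition~5.1]{BCF18}. The proposition serves only to identify \eqref{eqSol} with that field, and is not used in Sections~\ref{secBulk} and~\ref{secEW}. Its proof, an algebraic computation, is in Appendix~\ref{appContour}.

\section{Bulk scaling limit}\label{secBulk}

\subsection{The limiting covariance}
Let $\Omega\neq\Omega'$ lie in the upper half plane, and set
\begin{equation}\label{eqJ}
J(\Omega,\Omega')=\frac{4}{(2\pi\I)^2}\int_{\overline{\Omega'}}^{\Omega'}dW\int_{\overline\Omega}^{\Omega}dZ\,
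\frac{1}{Z-W}\,\frac{1}{\sqrt{(W-\Omega')(W-\overline{\Omega'})}\,\sqrt{(Z-\Omega)(Z-\overline\Omega)}}.
\end{equation}
The paths are disjoint, simple, piecewise smooth arcs, symmetric under conjugation. Each crosses the real axis once, the $Z$-path to the right of the $W$-path. The square roots are continuous along the paths and positive at the crossing points.

\begin{theorem}\label{thmBulk}
Let $a,b\in(0,1)$ and $c,d>0$ be such that $\Omega(d,a)\neq\Omega(c,b)$. Let $T\ge1$, where $T$ may depend on $N$ in any way. Then
$$
\lim_{N\to\infty}N\Cov\Big(\zeta^{(dNT)}_{(1-a)dNT}(T),\,\zeta^{(cN)}_{(1-b)cN}(1)\Big)=J\big(\Omega(d,a),\Omega(c,b)\big).
$$
\end{theorem}

The case $T=1$, $c\le d$ is \cite[Theorem~5.9]{BCF18} with its constant corrected. We will show that both sides equal
\begin{equation}\label{eqG}
\GG(\Omega,\Omega')=\frac1{2\pi}\int_0^{2\pi}\frac{d\psi}{\sqrt{|\Omega-\Omega'|^2\cos^2\psi+|\Omega-\overline{\Omega'}|^2\sin^2\psi}}
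=\frac{2\,\mathbb K(\kappa)}{\pi|\Omega-\overline{\Omega'}|},
\end{equation}
where $\mathbb K$ is the complete elliptic integral of the first kind and $\kappa^2=4\Im\Omega\,\Im\Omega'/|\Omega-\overline{\Omega'}|^2$. The link is the classical evaluation of the square lattice Green function.

\begin{lemma}\label{lemTorus}
Let $p>0$. Let $A_1,A_2$ be both real with $|A_1|+|A_2|<p$, or both purely imaginary. Suppose that
\begin{equation}\label{eqMatch}
p^2-(A_1+A_2)^2=|\Omega-\Omega'|^2,\qquad p^2-(A_1-A_2)^2=|\Omega-\overline{\Omega'}|^2.
\end{equation}
Then
$$
M(p;A_1,A_2):=\frac1{4\pi^2}\int_{[0,2\pi]^2}\frac{d\theta_1\,d\theta_2}{p-A_1\cos\theta_1-A_2\cos\theta_2}=\GG(\Omega,\Omega').
$$
\end{lemma}
\begin{proof}
The substitution $(\theta_1,\theta_2)=(\chi+\psi,\chi-\psi)$ preserves the uniform measure on the torus. For fixed $\psi$ it turns the denominator into $p-R\cos(\chi+\chi_0)$, with $\chi_0$ real and
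$$
R^2=(A_1+A_2)^2\cos^2\psi+(A_1-A_2)^2\sin^2\psi<p^2.
$$
The average over $\chi$ is $(p^2-R^2)^{-1/2}$, which by \eqref{eqMatch} is the integrand in \eqref{eqG}.
\end{proof}

The next statement is the corrected form of \cite[Proposition~5.10]{BCF18}. As in that paper, we first treat vertical paths and then continue analytically.

\begin{proposition}\label{propElliptic}
We have $J(\Omega,\Omega')=\GG(\Omega,\Omega')$.
\end{proposition}
\begin{proof}
Suppose that $p=\Re\Omega-\Re\Omega'>0$ and that both paths are vertical. Putting $Z=\Re\Omega+\I\Im\Omega\cos\theta_1$ and $W=\Re\Omega'+\I\Im\Omega'\cos\theta_2$ gives $J=M(p;-\I\Im\Omega,\I\Im\Omega')$. These parameters satisfy \eqref{eqMatch}, so $J=\GG$.

In general, each integral in \eqref{eqJ} is half of the integral over a thin loop around its path, with the square root cut along that path. The loops can stay fixed while the endpoints move slightly, so $J$ is locally real-analytic in $(\Omega,\Omega')$. So is $\GG$. Now slide the endpoints along the paths towards the real axis, until the paths lie in disjoint discs centered at the two crossing points. There the loops can be replaced by the boundary circles, and hence the paths by vertical segments. Thus $J=\GG$ near the final position of the endpoints, and by analytic continuation also at the initial one.
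\end{proof}

\subsection{Proof of Theorem~\ref{thmBulk}}
Let $\alpha$ and $\beta$ be the labels of the two sites. Then
$$
\frac{\alpha}{NT}\to x:=\big((1-a)d,\,ad\big),\qquad \frac\beta N\to y:=\big((1-b)c,\,bc\big).
$$
Put $\omega=\sqrt{x_1}+\I\sqrt{x_2}$ and $\omega'=\sqrt{y_1}+\I\sqrt{y_2}$. By \eqref{eqOmega} we have $\omega^2=\Omega(d,a)$ and $\omega'^2=\Omega(c,b)$, so $\omega\neq\omega'$. Substituting $u=s/N$ in \eqref{eqBin} gives
\begin{equation}\label{eqScaled}
N\Cov\big(\zeta_\alpha(T),\zeta_\beta(1)\big)=\int_0^N\prod_{i=1}^2\PP\Big(\Bin\big(\alpha_i,\tfrac{s}{NT}\big)=\Bin\big(\beta_i,\tfrac sN\big)\Big)\,ds.
\end{equation}

For fixed $s$, the binomials converge in total variation to Poisson variables with means $sx_i$ and $sy_i$. Hence the $i$th factor tends to
$$
e^{-s(x_i+y_i)}\sum_{j\ge0}\frac{(s^2x_iy_i)^j}{(j!)^2}=\frac1{2\pi}\int_0^{2\pi}e^{-s(x_i+y_i-2\sqrt{x_iy_i}\cos\theta)}\,d\theta.
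$$

To dominate the integrand, let $X,Y$ be independent binomials with means $m,m'>0$. The inequality $1+t\le e^t$ gives $\EE\, r^X\le e^{m(r-1)}$ for all $r>0$, and likewise for $Y$. With $r=\sqrt{m'/m}$ we get
$$
\PP(X=Y)\le\EE\,r^{X-Y}\le e^{m(r-1)+m'(1/r-1)}=e^{-(\sqrt m-\sqrt{m'})^2}.
$$
So for all large $N$ and all $s\in(0,N)$, the integrand in \eqref{eqScaled} is at most $e^{-s|\omega-\omega'|^2/2}$.

We may therefore pass to the limit in \eqref{eqScaled}. Integrating over $s$ first, we find that the limit is $M(p;A_1,A_2)$ with $p=|\omega|^2+|\omega'|^2$ and $A_i=2\sqrt{x_iy_i}$. These parameters satisfy
$$
p\pm(A_1+A_2)=|\omega\pm\omega'|^2,\qquad p\pm(A_1-A_2)=|\omega\pm\overline{\omega'}|^2.
$$
Multiplying the two signs gives \eqref{eqMatch} with $\Omega=\omega^2$ and $\Omega'=\omega'^2$. Lemma~\ref{lemTorus} and Proposition~\ref{propElliptic} complete the proof. \qed

\begin{remark}\label{remFour}
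In \cite[Theorem~5.9]{BCF18} the prefactor of \eqref{eqJ} is printed as $16/(2\pi\I)^2$. The discrepancy arises in one line of Section~5.3 of that paper where, in its notation, the two saddle point contributions $\pm(NX_\pm U_\pm\sigma_\pm)^{-1}$ are added. Since $X_\pm U_\pm\sigma_\pm=\pm\Delta$, their sum is $2/(N\Delta)$, whereas $4/(N\Delta)$ is recorded. This factor enters once for $Z$ and once for $W$. As a check, \eqref{eqBin} gives exactly
$$
\Cov\big(\zeta^{(n)}_k(1),\zeta^{(1)}_1(1)\big)=\int_0^1(1-u)^{n-1}du=\frac1n,
$$
which is consistent with $\GG(\Omega(d,a),\Omega(c,b))\to1/d$ as $c\to0$.
\end{remark}

\section{Edwards-Wilkinson asymptotics}\label{secEW}

\subsection{Covariance near a characteristic}
Fix $d>0$ and $a\in(0,1)$, and keep the notation $x=((1-a)d,ad)$. For $\eta\in\R^2$ let
$$
\zeta(T,\eta;N)=N^{1/2}\zeta_\alpha(T),\qquad \alpha_i=T\big(Nx_i+\eta_i\sqrt{Nx_i}\big).
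$$
This is the scaling of \cite[Corollary~5.31]{BCF18} written in our labels. For $r>0$ and $\tau>0$ define
$$
G_\tau(r)=-\ln(r^2)-\int_{r^2/2\tau}^\infty\frac{e^{-t}}t\,dt,\qquad G_0(r)=-\ln(r^2).
$$
Comparing derivatives in $r$ shows that, for $\tau\ge0$,
\begin{equation}\label{eqGtau}
G_\tau(r)-G_\tau(r')=\int_\tau^\infty\big(e^{-r^2/2v}-e^{-r'^2/2v}\big)\frac{dv}v.
\end{equation}

\begin{theorem}\label{thmEW}
Let $T\ge S>0$ and $\tau=1/S-1/T$. For $\eta,\lambda,\mu,\nu\in\R^2$ with $\{\eta,\lambda\}\cap\{\mu,\nu\}=\varnothing$,
\begin{align*}
&\lim_{N\to\infty}\Cov\big(\zeta(T,\eta;N)-\zeta(T,\lambda;N),\ \zeta(S,\mu;N)-\zeta(S,\nu;N)\big)\\
&\qquad=\frac{G_\tau(|\eta-\mu|)-G_\tau(|\eta-\nu|)-G_\tau(|\lambda-\mu|)+G_\tau(|\lambda-\nu|)}{4\pi d\sqrt{a(1-a)}}.
\end{align*}
\end{theorem}

\begin{proof}
By linearity it suffices to find the limiting covariance of $\zeta(T,\eta;N)-\zeta(T,\lambda;N)$ with $\zeta(S,\mu;N)$. Below, $N$ is large, and the positive constants $C,\delta$ do not depend on $N$, $u$ or $\theta$.

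Let $\alpha$ and $\beta$ be the labels of $(T,\eta)$ and $(S,\mu)$. For $u\in(0,S)$ put
$$
X_i=\Bin(\alpha_i,u/T),\qquad Y_i=\Bin(\beta_i,u/S),\qquad \rho^\eta_N(u)=N\,\PP(X_1=Y_1,\,X_2=Y_2).
$$
By Lemma~\ref{lemBin}, the covariance in question is $\int_0^S(\rho_N^\eta-\rho_N^\lambda)\,du$.

\emph{Pointwise limit.} The vector $\big((X_i-Y_i)/\sqrt{Nx_i}\big)_{i=1,2}$ has mean $u(\eta-\mu)+O(N^{-1/2})$. Its coordinates are independent, with variance $V(1+O(N^{-1/2}))$ uniformly in $u$, where
$$
V=V(u)=u\,(2-u/T-u/S).
$$
Let $\Phi^\eta_N(\theta)$ be its characteristic function. Fourier inversion gives
$$
\rho_N^\eta(u)=\frac1{4\pi^2\sqrt{x_1x_2}}\int_{|\theta_i|\le\pi\sqrt{Nx_i}}\Phi_N^\eta(\theta)\,d\theta.
$$
For $p\in[0,1]$ and $|t|\le\pi$ we have
\begin{equation}\label{eqCF}
|1-p+pe^{\I t}|^2=1-2p(1-p)(1-\cos t)\le e^{-4p(1-p)t^2/\pi^2}.
\end{equation}
Hence $|\Phi^\eta_N(\theta)|\le e^{-\delta V|\theta|^2}$ on the domain of integration. By the central limit theorem, $\Phi^\eta_N(\theta)\to e^{\I u\theta\cdot(\eta-\mu)-V|\theta|^2/2}$. Therefore
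\begin{equation}\label{eqLocal}
\rho_N^\eta(u)\to\frac{1}{2\pi\sqrt{x_1x_2}\,V}\,e^{-u^2|\eta-\mu|^2/2V}.
\end{equation}

\emph{Domination.} The labels of $(T,\eta)$ and $(T,\lambda)$ differ by $O(\sqrt N)$. Form the characteristic function that uses the smaller of the two labels in each coordinate. It too is bounded by $e^{-\delta V|\theta|^2}$. Each of $\Phi_N^\eta$ and $\Phi_N^\lambda$ is obtained from it by multiplying by $O(\sqrt N)$ Bernoulli factors, which have modulus at most one and equal $1+O(u|\theta|/\sqrt N)$. Thus
$$
|\Phi_N^\eta-\Phi_N^\lambda|\le Cu|\theta|e^{-\delta V|\theta|^2},\qquad\text{and so}\qquad|\rho_N^\eta-\rho_N^\lambda|\le CuV^{-3/2}.
$$
If $T>S$, then $V\ge(1-S/T)u$, and the last bound is at most $Cu^{-1/2}$, which is integrable.

If $T=S$, the same argument applies on $(0,S/2]$, and we claim that $\rho_N^\eta\le C$ on $[S/2,S)$. There all four binomials have variance comparable to $NV$. By \eqref{eqCF} and Fourier inversion their atoms have mass at most $C(NV)^{-1/2}$, so $\PP(X_i=Y_i)\le C(NV)^{-1/2}$ for both $i$. Choose $i$ with $\eta_i\ne\mu_i$. Then $|\EE X_i-\EE Y_i|\ge\delta\sqrt N$, so $X_i=Y_i$ forces one of the two variables to deviate from its mean by at least $\delta\sqrt N/2$. Such a deviation has probability at most $CV$ by Chebyshev's inequality. Conditioning on the deviating variable gives $\PP(X_i=Y_i)\le CV(NV)^{-1/2}$ for this $i$. The claim follows, and the same holds for $\rho^\lambda_N$.

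\emph{Conclusion.} We may now insert \eqref{eqLocal} into $\int_0^S(\rho_N^\eta-\rho_N^\lambda)\,du$. The variable $v=V/u^2=2/u-1/T-1/S$ decreases from $\infty$ to $\tau$, and $du/V=-dv/2v$. By \eqref{eqGtau}, the limit is
$$
\frac{G_\tau(|\eta-\mu|)-G_\tau(|\lambda-\mu|)}{4\pi\sqrt{x_1x_2}}.
$$
Since $\sqrt{x_1x_2}=d\sqrt{a(1-a)}$, this proves the theorem.
\end{proof}

\subsection{Comparison with the stochastic heat equation}
Let $p_t(\eta)=(2\pi t)^{-1}e^{-|\eta|^2/2t}$. The stationary solution of \eqref{eqEW} is defined modulo constants. By Duhamel's formula, its covariance kernel between $(t,\eta)$ and $(s,\mu)$, for $t\ge s$, is
$$
\int_{-\infty}^sp_{t+s-2u}(\eta-\mu)\,du=\frac1{4\pi}\int_{t-s}^\infty e^{-|\eta-\mu|^2/2v}\,\frac{dv}v,
$$
where spatial increments are taken before integrating. By \eqref{eqGtau}, this is $G_{t-s}(|\eta-\mu|)/4\pi$ modulo constants. So Theorem~\ref{thmEW} says that the increments of $(x_1x_2)^{1/4}\zeta(T,\eta;N)$ have the same limiting covariance as those of $h(-1/T,\eta)$. The case $T=S$ is the Gaussian free field.

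\begin{remark}\label{remTime}
For $T>S=1$, Theorem~\ref{thmEW} is \cite[Corollary~5.31]{BCF18} up to the factor in Remark~\ref{remFour}. For general $S$, that corollary is printed with a prefactor $S$ and with $\tau=(T-S)/T$. Its proof reduces to $S=1$ by Brownian scaling. To keep the labels fixed in this reduction one must also replace $(N,\eta)$ by $(SN,\sqrt S\,\eta)$. Doing so removes the prefactor and gives $\tau=1/S-1/T$.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{propContour}}\label{appContour}

Both sides of \eqref{eqContour} are proportional to $T$, so we take $T=1$. We write $[z^j]f$ for a Laurent coefficient of $f$ at $0$, and $\Res f=[z^{-1}]f$.

\subsection*{Reduction to single sites}
This step follows \cite[Section~5.1]{BCF18}. For $\alpha=(\ell,m)$ and $n=\ell+m+1$, set
$$
Q_\alpha(z)=\int_0^\infty t^\ell(t-z)^me^{-t}\,dt,\qquad f_\alpha(z)=\frac{(-1)^m}{\ell!\,m!}\,\frac{e^zQ_\alpha(z)^2}{z^n}.
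$$
The $Q_\alpha$ are the classical Pad\'e denominators of the exponential function. The polynomial $Q_\alpha$ has leading term $\ell!\,(-z)^m$. Moreover,
$$
e^zQ_\alpha(z)=\int_{-z}^\infty(t+z)^\ell t^me^{-t}\,dt
$$
equals a polynomial with leading term $m!\,z^\ell$, plus $O(z^n)$. Thus $\Res\big(z^{j-n}e^zQ_\alpha\big)$ vanishes for $0\le j<m$ and equals $m!$ for $j=m$. So for fixed $n$ the $Q_\alpha$ are orthogonal under the pairing $(P,Q)\mapsto\Res(PQe^zz^{-n})$, and $\Res f_\alpha=1$.

Write the Vandermonde determinant in $\mathfrak m_{n,r}$ in terms of these polynomials and expand its square. Orthogonality leaves only the diagonal terms, so the normalizing constant is nonzero and
$$
\int\sum_{i=1}^rg(z_i)\,d\mathfrak m_{n,r}(z)=\sum_{m=0}^{r-1}\frac1{2\pi\I}\oint g(z)f_{(n-1-m,m)}(z)\,dz
$$
for continuous $g$. Since $(z-w)^{-1}=\sum_{j\ge0}w^jz^{-j-1}$, it now suffices to prove
\begin{equation}\label{eqGoal}
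\int_0^1\sum_\gamma\Pi_u(\alpha,\gamma)\Pi_u(\beta,\gamma)\,du=\sum_{j\ge0}[z^j]f_\alpha\cdot[w^{-j-1}]f_\beta\qquad\text{for }|\beta|\le|\alpha|.
\end{equation}

\subsection*{A differential identity}
Let $Q=Q_{(\ell,m)}$. Differentiation and integration by parts give
$$
Q'=-mQ_{(\ell,m-1)},\qquad Q+Q'=\ell Q_{(\ell-1,m)}+\mathbf 1_{\ell=0}(-z)^m.
$$
Substituting these into $(e^zQ^2)'=e^z\big((Q+Q')^2-Q'^2\big)$, we obtain
\begin{equation}\label{eqDiff}
(zf_\alpha)'=(\LL f)_\alpha+e_\alpha,\qquad e_{(\ell,m)}(z)=\mathbf 1_{\ell=0}\,\frac{(-z)^me^z}{m!}.
\end{equation}

\subsection*{Generating functions}
For a power series $F=\sum F_{rs}\sigma_1^r\sigma_2^s$, define
$$
F\langle\beta\rangle=\sum_{r,s}F_{rs}\binom{\beta_1}r\binom{\beta_2}s.
$$
Only terms of total degree at most $|\beta|$ contribute. Put
$$
R_\gamma(\sigma)=\prod_{i=1}^2\frac{\sigma_i^{\gamma_i}}{(1+\sigma_i)^{\gamma_i+1}},\qquad
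H_\alpha(\sigma)=\int_0^1\sum_\gamma\Pi_u(\alpha,\gamma)R_\gamma(u\sigma)\,du.
$$
The identity $\sum_r\binom br\binom rk(-1)^{r-k}u^r=\binom bku^k(1-u)^{b-k}$ shows that $R_\gamma(u\sigma)\langle\beta\rangle=\Pi_u(\beta,\gamma)$. Hence the left side of \eqref{eqGoal} is $H_\alpha(\sigma_1,\sigma_2)\langle\beta\rangle$.

For the right side, let $g_j(\beta)=[w^{-j-1}]f_\beta$ with $j\ge0$. By \eqref{eqDiff}, $\LL g_j=-jg_j$. This equation determines $g_j$ recursively from its values on $|\beta|\le j$. Those values are $0$ for $|\beta|<j$, and $(-1)^{\beta_2}j!\binom j{\beta_2}$ for $|\beta|=j$, because $Q_\beta(0)=|\beta|!$. The function $\binom{\beta_1}r\binom{\beta_2}s$ is an eigenfunction of $\LL$ with eigenvalue $-(r+s)$. So $j!\,(\sigma_1-\sigma_2)^j\langle\beta\rangle$ satisfies the same equation with the same initial values, and
\begin{equation}\label{eqNeg}
[w^{-j-1}]f_\beta=j!\,(\sigma_1-\sigma_2)^j\langle\beta\rangle.
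\end{equation}

For the nonnegative powers, \eqref{eqDiff} reads $(j+1-\LL)[z^j]f=[z^j]e$. We have
$$
(j+1-\LL)^{-1}=\int_0^1u^j\,\Pi_u\,du,\qquad \sum_{j\ge0}j!\,t^j\,[z^j]e_\gamma=R_\gamma(0,-t),
$$
and therefore
\begin{equation}\label{eqPos}
\sum_{j\ge0}j!\,t^j\,[z^j]f_\alpha=H_\alpha(0,-t).
\end{equation}
By \eqref{eqNeg} and \eqref{eqPos}, the right side of \eqref{eqGoal} is $H_\alpha(0,\sigma_2-\sigma_1)\langle\beta\rangle$.

Finally, the binomial theorem and the substitution $u=1/(1+v)$ give
$$
H_\alpha(\sigma)=\int_0^1\prod_{i=1}^2\frac{(1-u+u\sigma_i)^{\alpha_i}}{(1+u\sigma_i)^{\alpha_i+1}}\,du=\int_0^\infty R_\alpha(v+\sigma_1,v+\sigma_2)\,dv.
$$
Shifting $v$ by $\sigma_1$, we get
$$
H_\alpha(0,\sigma_2-\sigma_1)-H_\alpha(\sigma_1,\sigma_2)=\int_{-\sigma_1}^0R_\alpha(v+\sigma_1,v+\sigma_2)\,dv=O\big((|\sigma_1|+|\sigma_2|)^{|\alpha|+1}\big).
$$
The two series thus agree up to total degree $|\alpha|$. As $|\beta|\le|\alpha|$, this proves \eqref{eqGoal}. \qed

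\begin{thebibliography}{BCF18}

\bibitem[BC14]{BC14}
A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem[BCF18]{BCF18}
A.~Borodin, I.~Corwin and P.~L.~Ferrari, \emph{Anisotropic $(2+1)$d growth and Gaussian limits of $q$-Whittaker processes}, Probab. Theory Related Fields \textbf{172} (2018), 245--321; arXiv:1612.00321.

\bibitem[BCT17]{BCT17}
A.~Borodin, I.~Corwin and F.~L.~Toninelli, \emph{Stochastic heat equation limit of a $(2+1)$d growth model}, Comm. Math. Phys. \textbf{350} (2017), 957--984.

\bibitem[BF14]{BF14}
A.~Borodin and P.~L.~Ferrari, \emph{Anisotropic growth of random surfaces in $2+1$ dimensions}, Comm. Math. Phys. \textbf{325} (2014), 603--684.

\bibitem[Che19]{Che19}
Y.-T.~Chen, \emph{Convergence of the rescaled Whittaker stochastic differential equations and independent sums}, arXiv:1910.05333.

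\bibitem[Wol91]{Wol91}
D.~E.~Wolf, \emph{Kinetic roughening of vicinal surfaces}, Phys. Rev. Lett. \textbf{67} (1991), 1783--1786.

\end{thebibliography}

\end{document}
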